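\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bS{{\mathbb S}}
\newcommand\sS{{\mathscr S}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CM{{\mathcal M}}
\newcommand\CN{{\mathcal N}}
\newcommand\fS{{\mathfrak S}}
\newcommand\fp{{\mathfrak p}}
\newcommand\wh[1]{{\widehat{#1}}}

\begin{document}

\title[Elementary proofs of bilinear maximal estimates]{Elementary proofs of the bilinear spherical and Bochner-Riesz maximal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jeong--Lee theorem on the bilinear spherical maximal function, covering the optimal range of exponents and the Lorentz space endpoints. A Fourier transform in the squared radius turns the bilinear average into a product of two Gaussian convolutions, which are estimated by Plancherel's theorem and the Hardy-Littlewood inequality. The spherical maximal theorems of Stein and Bourgain are not needed, nor is bilinear interpolation. We also show that a single beta integral reduces the maximal bilinear Bochner-Riesz operator to the linear square function.
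\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $d\ge2$. This note concerns two bilinear operators on $\R^d$, one with a radial kernel on $\R^d\times\R^d$ and the other with a radial multiplier. In both cases the identity $|(y,z)|^2=|y|^2+|z|^2$ separates the two inputs exactly, and we use this to simplify the proofs of the two main theorems of Jeong and Lee \cite{JL}.

\medskip
\noindent\emph{The bilinear spherical maximal function.}
With $d\sigma$ the surface measure on $\bS^{2d-1}$, set
\[
\CA_t(f,g)(x)=\int_{\bS^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad \CM(f,g)=\sup_{t>0}\CA_t(|f|,|g|).
\]
The linear model is the spherical maximal function $\sS$. Its $L^p$ boundedness for $p>\frac d{d-1}$ is due to Stein \cite{St} for $d\ge3$ and to Bourgain \cite{B} in the considerably harder case $d=2$. For $d\ge3$, Bourgain \cite{B0} also proved restricted weak type at $p=\frac d{d-1}$.

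The study of the inequality
\begin{equation}\label{strong}
\|\CM(f,g)\|_r\lesssim\|f\|_p\|g\|_q
\end{equation}
began with Geba, Greenleaf, Iosevich, Palsson and Sawyer \cite{GGIPS}. After the partial results of \cite{BGHHO,GHH,HHY}, Jeong and Lee \cite{JL} reached the optimal range.

\begin{theorem}\label{thm:sph}
Let $d\ge2$, $1\le p,q\le\infty$ and $0<r\le\infty$. Then \eqref{strong} holds if and only if
\begin{equation}\label{range}
\frac1r=\frac1p+\frac1q<\frac{2d-1}d\qquad\text{and}\qquad p,q>1.
\end{equation}
Moreover, with $\frac1r=\frac1p+\frac1q$, the Lorentz space estimate
\[
\|\CM(f,g)\|_{r,\infty}\lesssim\|f\|_{p,s}\|g\|_{q,t}
\]
holds in the following cases, and in those obtained by exchanging $(p,s)$ and $(q,t)$:
\begin{itemize}
\item[$(\mathbf a)$] $p=s=1$ and $q=t=\infty$;
\item[$(\mathbf b)$] $d\ge3$, $p=1$, $q=\frac d{d-1}$ and $s=t=1$;
\item[$(\mathbf c)$] $1<p<\frac d{d-1}$, $r=\frac d{2d-1}$, and $0<s,t\le\infty$ with $\frac1s+\frac1t=\frac1r$.
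\end{itemize}
\end{theorem}

This differs from \cite[Theorem 1.1]{JL} in two places. First, the statement there also asserts \eqref{strong} for $p=1$, $\frac d{d-1}<q<\infty$, and symmetrically. That assertion is false, as Vergara \cite{V} has shown, and we include the short counterexample. All the other assertions are proved below. Secondly, $(\mathbf c)$ is stated in \cite{JL} for $d\ge3$, while our argument includes $d=2$. In that dimension the weaker estimate with $s=t=1$ is due to Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS}.

The proof in \cite{JL} slices the sphere to get $\CM(f,g)\lesssim Mf\,\sS g$, where $M$ is the Hardy-Littlewood maximal function. It then invokes the three theorems on $\sS$ quoted above, linearizes the supremum, and applies complex and real bilinear interpolation in quasi-Banach spaces. In \cite{BCSS}, slicing and H\"older's inequality bound $\CM$ by a product of two operators intermediate between $M$ and $\sS$, defined by conjugate Lebesgue norms of the spherical means in the radius. Both arguments rest on the analysis of linear spherical means.

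We bypass those means. Taking the Fourier transform of $\CA_t$ in the variable $t^2$, we obtain
\[
\CM(f,g)\lesssim\int_\R U_\tau f\;U_\tau g\,d\tau,\qquad f,g\ge0,
\]
where $U_\tau$ is the maximal function over \emph{dyadic} dilates of the Gaussian $e^{-\pi(1+i\tau)|y|^2}$. This Gaussian has $L^1$ norm $1$, and its Fourier transform is $O(|\tau|^{-d/2})$. One therefore expects $U_\tau$ to have size $|\tau|^{-d/p'}$ on $L^p$, $1<p\le2$, and the integrability condition $\frac d{p'}+\frac d{q'}>1$ is exactly $\frac1p+\frac1q<\frac{2d-1}d$. Proposition \ref{prop:W} makes this precise by an explicit computation, which is the same in all dimensions. No stationary phase, Sobolev embedding or Littlewood-Paley theory enters.

Several ingredients are borrowed. Representing a sphere by complex Gaussians is the first step of the circle method, as applied to discrete spherical maximal functions by Magyar \cite{Ma} and Magyar, Stein and Wainger \cite{MSW}. Anderson and Palsson \cite{AP} used the circle method for the discrete bilinear operator. The balancing of an $L^1$ bound against an $L^2$ bound is Bourgain's \cite{B0}; see also Ionescu \cite{I}. The use of conjugate exponents parallels \cite{BCSS}, although we take norms in the dual variable $\tau$. Our contribution is to observe that, on $\R^d$, these devices already suffice for the whole theorem.

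\medskip
\noindent\emph{The maximal bilinear Bochner-Riesz operator.}
For Schwartz functions $f,g$ and $\alpha>0$, let $\CB_*^\alpha(f,g)=\sup_{R>0}|\CB^\alpha_R(f,g)|$, where
\[
\CB^\alpha_R(f,g)(x)=\iint e^{2\pi ix\cdot(\xi+\eta)}\Big(1-\frac{|\xi|^2+|\eta|^2}R\Big)_+^\alpha\wh f(\xi)\wh g(\eta)\,d\xi d\eta .
\]
Put $\alpha(s)=\max\{d|\frac12-\frac1s|-\frac12,0\}$. For smooth $\varphi$ supported in $[-1,1]$, put
\[
\fS^\varphi_\delta f=\Big(\int_{1/2}^2\Big|\varphi\Big(\frac{u-|D|^2}\delta\Big)f\Big|^2du\Big)^{1/2}.
\]
The second theorem of \cite{JL} is conditional on the square function estimate
\begin{equation}\label{square}
\|\fS^\varphi_\delta f\|_s\lesssim_{\varphi,\epsilon}\delta^{\frac12-\alpha(s)-\epsilon}\|f\|_s,\qquad 0<\delta\ll1,\quad\epsilon>0.
\end{equation}
Given $\fp\ge\frac{2d}{d-1}$, define $\gamma(p)=\alpha(p)$ for $p\ge\fp$, and $\gamma(p)=\frac{1-2/p}{1-2/\fp}\,\alpha(\fp)$ for $2\le p\le\fp$.

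\begin{theorem}\label{thm:br}
Let $d\ge2$ and $\fp\ge\frac{2d}{d-1}$, and assume \eqref{square} for $\fp\le s<\infty$. If $2\le p,q\le\infty$, $\frac1r=\frac1p+\frac1q$ and $\alpha>\gamma(p)+\gamma(q)$, then
\[
\|\CB^\alpha_*(f,g)\|_r\lesssim\|f\|_p\|g\|_q.
\]
\end{theorem}

The threshold in \cite[Theorem 1.2]{JL} is $\gamma(p)+\gamma(q)+1$. The removal of the extra $1$ is due to Kaur and Shrivastava \cite{KS}; see also \cite{HLZ}. They decompose the multiplier dyadically in one variable, apply a beta integral from \cite[p.~278]{SW} to each piece, and then analyze the resulting localized square functions. We apply the same integral to the undecomposed multiplier. Both factors are then classical operators, and that analysis becomes unnecessary.

Sections \ref{sec:sph} and \ref{sec:br}, which are independent, contain the two proofs.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and the fixed parameters, and $p'$ for the exponent conjugate to $p$. Our Fourier transform is $\wh f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)dx$, so that $e^{-\pi\zeta|y|^2}$ has transform $\zeta^{-d/2}e^{-\pi|\xi|^2/\zeta}$ when $\operatorname{Re}\zeta>0$. We use the following textbook facts (see \cite{G,SW}). The operator $M$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$. H\"older's inequality holds, up to a constant, for weak Lebesgue spaces, and $L^{p,\infty}$ is normable for $p>1$. By Marcinkiewicz's theorem, a sublinear operator which is bounded on $L^2$ and from $L^{p_0,1}$ to $L^{p_0,\infty}$ is bounded on $L^p$ for $p_0<p<2$.

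\section{Proof of Theorem \ref{thm:sph}}\label{sec:sph}

The arguments of $\CM$ will be nonnegative, bounded and continuous; Remark \ref{rem:borel} gives the routine passage to general functions. For a kernel $K$, let
\[
N_Kf(x)=\sup_{k\in\Z}\Big|\int_{\R^d}f(x-2^ky)K(y)\,dy\Big|.
\]
If $|K|$ is radially decreasing, then $N_Kf\le\|K\|_1Mf$. For any $K\in L^1$, bounding the supremum by the $\ell^2$ sum and applying Plancherel's theorem gives
\begin{equation}\label{planch}
\|N_Kf\|_2^2\le\Big(\sup_{\xi\ne0}\sum_{k\in\Z}|\wh K(2^k\xi)|^2\Big)\|f\|_2^2 .
\end{equation}
For $\tau\in\R$ we set
\[
K_\tau(y)=e^{-\pi(1+i\tau)|y|^2},\qquad U_\tau=N_{K_\tau},\qquad W_af=\Big(\int_\R(U_\tau f)^a\,d\tau\Big)^{1/a}.
\]
In particular, $U_\tau f\le Mf$.

\begin{lemma}\label{lem:pt}
We have $\CM(f,g)\le e^{4\pi}\CN(f,g)$, where $\CN(f,g)=\int_\R U_\tau f\;U_\tau g\,d\tau$.
\end{lemma}

\begin{proof}
Fix $x$ and $k$. Let $h(u)=u^{d-1}e^{-\pi u}\CA_{2^k\sqrt u}(f,g)(x)$ for $u>0$, and $h(u)=0$ for $u\le0$. This function is continuous and integrable. Polar coordinates in $\R^{2d}$ give
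\[
\tfrac12\,\wh h(\tau/2)=\int f(x-2^ky)K_\tau(y)\,dy\int g(x-2^kz)K_\tau(z)\,dz .
\]
By Fourier inversion, $\sup h\le\|\wh h\|_1\le\CN(f,g)(x)$. Taking $1\le u\le4$ yields the desired bound for $\CA_t(f,g)(x)$ whenever $2^k\le t\le2^{k+1}$.
\end{proof}

We will twice use the standard decomposition of $f\in L^{p,s}$, $1<p<\infty$, by means of its decreasing rearrangement $f^*$. Let $f_j$ be the restriction of $f$ to the set where $f^*(2^{j+1})<|f|\le f^*(2^j)$. Then $f=\sum_{j\in\Z}f_j$ a.e., and
\begin{equation}\label{atoms}
|f_j|\le f^*(2^j),\qquad|\{f_j\ne0\}|\le2^{j+1},\qquad\big\|\big(2^{j/p}f^*(2^j)\big)_j\big\|_{\ell^s}\sim\|f\|_{p,s}.
\end{equation}
By dominated convergence, $U_\tau f\le\sum_jU_\tau f_j$.

\begin{prop}\label{prop:W}
Let $1\le a<\infty$ with $ad>2$, and put $p_a=(ad)'$. Then $W_a$ is bounded from $L^{p_a,1}$ to $L^{p_a,\infty}$, and on $L^p$ for $p_a<p\le2$.
\end{prop}

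\begin{proof}
It suffices to show that $W_a$ is bounded on $L^2$ and that
\begin{equation}\label{restricted}
\|W_af\|_{p_a,\infty}\lesssim|E|^{1/p_a}\qquad\text{whenever }|f|\le\chi_E.
\end{equation}
Indeed, the first claim then follows by summing over the pieces \eqref{atoms} in the normable space $L^{p_a,\infty}$, and the second from Marcinkiewicz's theorem. We may also assume $a\le2$. For if $a>2$, then $W_af\le(W_2f)^{2/a}(Mf)^{1-2/a}$ and $\frac1{p_a}=\frac2a\cdot\frac1{p_2}+1-\frac2a$, so both bounds follow from the case $a=2$ by H\"older's inequality.

Fix $T\ge1$. For $|\tau|>T$, put $\zeta=1+i\tau$ and split $K_\tau=L_\tau+H_\tau$, where
\[
\wh{L_\tau}(\xi)=\wh{K_\tau}(\xi)\,e^{-\pi|\xi|^2/T^2}=\zeta^{-d/2}e^{-\pi w|\xi|^2},\qquad w=\zeta^{-1}+T^{-2}.
\]
Then $|L_\tau(y)|=|\zeta w|^{-d/2}e^{-\pi|y|^2\operatorname{Re}w/|w|^2}$ is radially decreasing. Since $\operatorname{Re}w\ge T^{-2}$ and $|w|\le|\tau|^{-1}+T^{-2}$,
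\begin{equation}\label{low}
\|L_\tau\|_1=\Big(\frac{|w|}{|\zeta|\operatorname{Re}w}\Big)^{d/2}\le\Big(\frac{T^2}{\tau^2}+\frac1{|\tau|}\Big)^{d/2}.
\end{equation}
For the other piece,
\[
|\wh{H_\tau}(\xi)|=|\zeta|^{-\frac d2}e^{-\pi|\xi|^2/|\zeta|^2}\big(1-e^{-\pi|\xi|^2/T^2}\big)\lesssim|\tau|^{-\frac d2}\min\Big\{\frac{|\xi|^2}{T^2},\,1,\,\frac{\tau^2}{|\xi|^2}\Big\},
\]
so \eqref{planch} gives
\begin{equation}\label{high}
\|N_{H_\tau}f\|_2\lesssim|\tau|^{-d/2}\big(\log(2|\tau|/T)\big)^{1/2}\|f\|_2 .
\end{equation}
Let $V_Tf(x)$ be the norm of $N_{H_\tau}f(x)$ in $L^a(\{|\tau|>T\},d\tau)$. For $|\tau|\le T$ we use $U_\tau f\le Mf$. For $|\tau|>T$ we take the $L^a(d\tau)$ norms of \eqref{low} and \eqref{high}, which are finite because $ad>2$. With Minkowski's inequality, applicable since $a\le2$, this yields
\begin{equation}\label{split}
W_af\lesssim T^{\frac1a}Mf+V_Tf,\qquad\|V_Tf\|_2\lesssim T^{\frac1a-\frac d2}\|f\|_2 .
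\end{equation}

The choice $T=1$ proves the $L^2$ bound. If $|f|\le\chi_E$ and $0<\lambda\le1$, the choice $T=\lambda^{-a/(ad-1)}$ gives
\[
|\{W_af>\lambda\}|\lesssim\big(T^{\frac1a}\lambda^{-1}+T^{\frac2a-d}\lambda^{-2}\big)|E|=2\lambda^{-p_a}|E| .
\]
For $\lambda>1$ the $L^2$ bound gives $|\{W_af>\lambda\}|\lesssim\lambda^{-2}|E|\le\lambda^{-p_a}|E|$. This proves \eqref{restricted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
We first record the case $g=1$. The integral of $f(x-ty)$ over the ball $|y|^2+|z|^2<\rho^2$ is a constant multiple of $\int f(x-ty)(\rho^2-|y|^2)_+^{d/2}dy$. Differentiating at $\rho=1$, we get
\begin{equation}\label{one}
\CA_t(f,1)(x)=c_d\int_{|y|<1}f(x-ty)(1-|y|^2)^{\frac d2-1}dy\lesssim Mf(x).
\end{equation}

\smallskip
\noindent\emph{Necessity of \eqref{range}.}
Scaling forces $\frac1r=\frac1p+\frac1q$. The other two conditions are due to \cite{BGHHO} and \cite{V}, and the examples below are essentially those of \cite{V}. Let $f\in C_c(\R^d)$ satisfy $f\ge\chi_{B(0,1)}$, and let $|x|\ge2$.

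Take $t=\sqrt2|x|$ and integrate over the cap of radius $1/t$ centered at $(x,x)/t\in\bS^{2d-1}$. This gives $\CM(f,f)(x)\gtrsim|x|^{1-2d}$, so \eqref{strong} requires $r>\frac d{2d-1}$.

Next suppose $p=1$, so that $\frac1r=1+\frac1q$. The radially decreasing function $g(x)=(2+|x|)^{-d/q}(\log(2+|x|))^{-1/r}$ belongs to $L^q$. Take $t=2|x|$ and restrict the integral in \eqref{one} to $B(x/t,1/t)\subset B(0,3/4)$. Then
\[
\CM(f,g)(x)\ge g(3x)\,\CA_t(f,1)(x)\gtrsim\big(|x|^d\log|x|\big)^{-1/r},
\]
which is not in $L^r$. Thus $p>1$, and likewise $q>1$.

\smallskip
\noindent\emph{Sufficiency of \eqref{range}.}
Let $p,q>1$ satisfy $\frac d{p'}+\frac d{q'}>1$. By H\"older's inequality in $\tau$,
\begin{equation}\label{product}
\CN(f,g)\le W_af\;W_{a'}g,\qquad1<a<\infty .
\end{equation}
If $p,q\le2$, choose $a$ with $\frac1a<\frac d{p'}$ and $\frac1{a'}<\frac d{q'}$. Then $ad>p'\ge2$ and $a'd>q'\ge2$, so $W_a$ is bounded on $L^p$ and $W_{a'}$ on $L^q$. Hence \eqref{strong} follows from Lemma \ref{lem:pt}.

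In general the pair $(\min\{p,2\},\min\{q,2\})$ satisfies the same conditions, because $d\ge2$. So it remains to see that either exponent in \eqref{strong} can be increased. By H\"older's inequality on the sphere and \eqref{one}, for $0<\theta<1$,
\begin{equation}\label{raise}
\CM(f,g)\lesssim\CM(f,g^{1/\theta})^\theta(Mf)^{1-\theta},\qquad\CM(f,g)\lesssim\|g\|_\infty Mf .
\end{equation}
Thus \eqref{strong} for $(p,q)$ implies \eqref{strong} for $(p,q/\theta)$ and $(p,\infty)$. The same applies to the first exponent.

\smallskip
\noindent\emph{The weak estimates.}
The second inequality in \eqref{raise} gives $(\mathbf a)$. For $(\mathbf b)$, use $\CN(f,g)\le Mf\,W_1g$ and Proposition \ref{prop:W} with $a=1$, which is allowed when $d\ge3$.

In case $(\mathbf c)$, the exponents $a=p'/d$ and $a'=q'/d$ are conjugate and lie in $(1,\infty)$. So \eqref{product} and Proposition \ref{prop:W} give
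\[
\|\CN(f,g)\|_{r,\infty}\lesssim\|f\|_{p,1}\|g\|_{q,1}.
\]
We apply this to the pieces $f_j,g_l$ of \eqref{atoms}, with $(\frac1p,\frac1q)$ replaced by $(\frac1p\pm\epsilon,\frac1q\mp\epsilon)$ for a small $\epsilon>0$. Choosing the better sign, we obtain
\[
\|\CN(f_j,g_l)\|_{r,\infty}\lesssim2^{-\epsilon|j-l|}u_jv_l,\qquad u_j=2^{j/p}f^*(2^j),\quad v_l=2^{l/q}g^*(2^l).
\]
Since $\CN(f,g)\le\sum_{j,l}\CN(f_j,g_l)$ and $r<1$,
\begin{align*}
|\{\CN(f,g)>\lambda\}|&\le\frac1\lambda\sum_{j,l}\int\min\{\lambda,\CN(f_j,g_l)\}\,dx
=\frac1\lambda\sum_{j,l}\int_0^\lambda|\{\CN(f_j,g_l)>\mu\}|\,d\mu\\
&\lesssim\lambda^{-r}\sum_{m}2^{-\epsilon r|m|}\sum_j(u_jv_{j+m})^r
\lesssim\lambda^{-r}\|u\|_{\ell^s}^r\|v\|_{\ell^t}^r .
\end{align*}
In view of \eqref{atoms}, this is $(\mathbf c)$.
\end{proof}

The last computation is the summation argument of Stein, Taibleson and Weiss \cite{STW}. It writes out the special case of Janson's interpolation theorem \cite{Ja} that is needed here.

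\begin{remark}\label{rem:borel}
By monotone convergence, the estimates extend to nonnegative lower semicontinuous functions. A Borel function $f$ is dominated by the lower semicontinuous function $\sup_j2^{j+1}\chi_{O_j}$, for any open sets $O_j\supset\{|f|>2^j\}$. For $p<\infty$, outer regularity makes the $L^{p,s}$ quasinorm of this majorant at most $C\|f\|_{p,s}+\epsilon$. For $p=\infty$ a constant majorant serves, because the case $p=q=2$ and monotone convergence show that altering an input on a null set alters $\CM$ only on a null set.
\end{remark}

\begin{remark}
For $d\ge3$, the proof of Lemma \ref{lem:pt} applied to a single function gives $\sS f\lesssim W_1|f|$. Thus the theorems of \cite{St} and \cite{B0}, which we have not assumed, are also consequences of Proposition \ref{prop:W} and the trivial $L^\infty$ bound for $\sS$.
\end{remark}

\section{Proof of Theorem \ref{thm:br}}\label{sec:br}

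For $\mu>-\frac12$, let
\[
G_\mu f=\sup_{R>0}\Big(R^{-2\mu-1}\int_0^R\big|(u-|D|^2)_+^\mu f\big|^2du\Big)^{1/2}.
\]
This is a variant of a classical operator; see \cite[Chapter VII, \S5]{SW}.

\begin{lemma}\label{lem:beta}
If $\mu,\nu>-\frac12$ and $\alpha=\mu+\nu+1$, then $\CB_*^\alpha(f,g)\lesssim G_\mu f\;G_\nu g$.
\end{lemma}

\begin{proof}
With $c=\int_0^1v^\mu(1-v)^\nu dv$, an affine change of variable shows that
\[
c\,(R-|\xi|^2-|\eta|^2)_+^\alpha=\int_0^R(u-|\xi|^2)_+^\mu\,(R-u-|\eta|^2)_+^\nu\,du .
\]
The integrand is nonnegative and $\wh f,\wh g\in L^1$, so Fubini's theorem gives
\[
c\,\CB_R^\alpha(f,g)=R^{-\alpha}\int_0^R\big[(u-|D|^2)_+^\mu f\big]\big[(R-u-|D|^2)_+^\nu g\big]\,du .
\]
Now apply the Cauchy-Schwarz inequality.
\end{proof}

Any $\alpha>\gamma(p)+\gamma(q)$ can be written as $\mu+\nu+1$ with $\mu>\gamma(p)-\frac12$ and $\nu>\gamma(q)-\frac12$. Theorem \ref{thm:br} therefore follows from H\"older's inequality and the next proposition. Its proof is standard (compare \cite[Section 4]{KS}), and we give it for completeness.

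\begin{prop}\label{prop:G}
Under the hypothesis of Theorem \ref{thm:br}, $G_\mu$ is bounded on $L^p$ whenever $2\le p\le\infty$ and $\mu>\gamma(p)-\frac12$.
\end{prop}

\begin{proof}
The estimate \eqref{square} holds for $s=2$ by Plancherel's theorem. It also holds for $s=\infty$. Indeed, the kernels involved are $O_N((1+\delta|y|)^{-N})$, so the part of $f$ outside $B(x,\delta^{-1-\epsilon})$ contributes $O(\|f\|_\infty)$ to $\fS_\delta^\varphi f(x)$. To the remaining part we apply the bound $\|\fS^\varphi_\delta f\|_\infty\lesssim\delta\|f\|_2$, which is the Cauchy-Schwarz inequality in $\xi$. After interpolating between $s=2$ and $s=\fp$, we thus have
\begin{equation}\label{square2}
\|\fS_\delta^\varphi f\|_p\lesssim\delta^{\frac12-\gamma(p)-\epsilon}\|f\|_p,\qquad2\le p\le\infty .
\end{equation}

Choose a smooth $\varphi$ supported in $[\frac14,1]$ such that $v_+^\mu=\sum_{j\ge-3}2^{-j\mu}\varphi(2^jv)$ for $v\le2$. We cover $(0,R)$ by the intervals $[2^k,2^{k+1}]$ with $2^k<R$ and rescale. Since $2\mu+1>0$, this gives
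\[
G_\mu f\lesssim\sup_{k\in\Z}\big\|(u-2^{-k}|D|^2)_+^\mu f\big\|_{L^2([1,2],du)}\le\sum_{j\ge-3}2^{-j\mu}\sup_{k\in\Z}S_{j,k}f,
\]
where $S_{j,k}f=\|\varphi(2^j(u-2^{-k}|D|^2))f\|_{L^2([1,2],du)}$. The multipliers are smooth and compactly supported, so $\sup_kS_{j,k}f\le C_jMf$. Hence only large $j$ need be considered.

For such $j$ we have $S_{j,k}f=S_{j,k}P_kf$, where $P_k=\beta(2^{-k}|D|^2)$ and $\beta\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. Interpolation between $p=2$ and $p=\infty$ shows that $\|(\|P_kf\|_p)_k\|_{\ell^p}\lesssim\|f\|_p$. By \eqref{square2} and dilation, it follows that
\[
\big\|\sup_kS_{j,k}f\big\|_p\le\big\|\big(\|S_{j,k}P_kf\|_p\big)_k\big\|_{\ell^p}\lesssim2^{j(\gamma(p)-\frac12+\epsilon)}\|f\|_p .
\]
The sum over $j$ converges once $\epsilon<\mu+\frac12-\gamma(p)$.
\end{proof}

\end{document}
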